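\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}

\begin{document}

\title[The Schr\"odinger--KdV system below $L^2\times H^{-3/4}$]
{Well-posedness of the Schr\"odinger--Korteweg--de Vries system below $L^2\times H^{-3/4}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Schr\"odinger--Korteweg--de Vries system on the line is locally well-posed, with a Lipschitz and analytic flow, in a family of spaces that starts at $L^2\times H^{-3/4}$ and reaches the regularity $H^{-1/2+}\times H^{-1}$. The spaces are defined by limiting the concentration of the Fourier transform on short intervals. When the cubic term is absent, the Schr\"odinger datum may be any element of $H^s$, $s>-1/4$; the earlier range was $s\ge-3/16$. Up to two endpoints, the exponents are optimal for smooth dependence on the data. The proof distributes the coupling between the two unknowns of a generalized Miura transform. This improves the theorem of Guo and Wang.
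\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{sys}
\begin{cases}
iu_t+u_{xx}=\alpha uv+\beta|u|^2u,\qquad t,x\in\R,\\
v_t+v_{xxx}+\frac12(v^2)_x=\gamma(|u|^2)_x,\\
(u,v)|_{t=0}=(u_0,v_0),
\end{cases}
\end{equation}
with $u$ complex, $v$ real and $\alpha,\beta,\gamma\in\R$. The system couples a short wave $u$ to a long wave $v$. It arises for capillary--gravity waves and in plasma physics, and $\beta=0$ is called the resonant case; see \cite{CL}.

Let us recall what is known for data in $H^s\times H^\sigma$. Smooth solutions were constructed by M.~Tsutsumi \cite{Ts}. Bekiranov, Ogawa and Ponce \cite{BOP} proved local well-posedness (LWP) in $H^s\times H^{s-1/2}$ for $s\ge0$, and Corcho and Linares \cite{CL} reached $L^2\times H^{-3/4+}$. Guo and Wang \cite{GW} obtained the endpoint $L^2\times H^{-3/4}$, with Lipschitz dependence on the data. The range was then widened by Wu \cite{Wu}, Wang and Cui \cite{WC}, Correia, Linares and Silva \cite{CLS}, and Ban, Chen and Zhang \cite{BCZ1,BCZ2}. It is now
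\[
\max\{-3/4,s-3\}\le\sigma\le\min\{4s,s+2\},\qquad s\ge0\ \text{ if }\beta\neq0,
\]
and the flow is not $C^2$ outside this polygon. Its lowest corner is $L^2\times H^{-3/4}$ in general, and $H^{-3/16}\times H^{-3/4}$ when $\beta=0$.

The KdV flow is not uniformly continuous below $H^{-3/4}$, nor is the cubic Schr\"odinger flow below $L^2$ \cite{KPV01,CCT}. Yet the two uncoupled equations have continuous flows in $H^{-1}$ \cite{KV}, which is optimal \cite{Mol}, and in $H^s$ for $s>-1/2$ \cite{HKV}. We show that the Lipschitz theory of the coupled system extends to these two thresholds once concentration in frequency is excluded.

For an interval $I$ let $\nu(I)=\int_I\jb\eta^{1/2}d\eta$. Taking suprema over all bounded intervals, we define
\begin{align*}
\norm f_{\U^a}&=\sup_I\,\jb{|I|}^{-a/2}\norm{\hat f}_{L^2(I)},\\
\norm g_{\V^{\sigma,c}}&=\norm g_{H^\sigma}+\sup_I\,\jb{\nu(I)}^{-c/2}\norm{\jb\eta^{-3/4}\hat g}_{L^2(I)},\\
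\norm g_{\cA^\sigma}&=\norm g_{H^\sigma}+\norm{\hat g}_{L^1},\qquad \W^{\sigma,c}=\V^{\sigma,c}+\cA^\sigma .
\end{align*}
In the statements below, each space is the closure of $H^\infty$ in its norm, and $v$ is real. We have $\U^0=L^2$ and $\V^{-3/4,c}=H^{-3/4}$, and for $\sigma\le-3/4$,
\[
H^{-3/4}\subset\V^{\sigma,c}\subset\W^{\sigma,c}\subset H^\sigma .
\]
For $a>0$, the space $\U^a$ lies in $H^s$ exactly when $s<-a/2$. By H\"older's inequality, for $2\le p<\infty$ the space $\U^{1-2/p}$ contains $\mathcal FL^p$ and the modulation space $M^{2,p}$, and
\begin{equation}\label{FL}
\norm g_{\V^{\sigma,1-2/p}}\les\norm g_{H^\sigma}+\norm{\jb\eta^{-1+1/(2p)}\hat g}_{L^p}.
\end{equation}

\begin{theorem}\label{thm1}
Let $\alpha,\beta,\gamma\in\R$, and assume
\begin{equation}\label{range}
-1\le\sigma\le-\tfrac34,\qquad 0\le c<1,\qquad 0\le a<-\sigma,\qquad 4a<3+3c.
\end{equation}
Let $B_R$ be the open ball of radius $R$ about the origin in $E=\U^a\times\V^{\sigma,c}$. For every $R>0$ there is $T>0$ such that the following hold.

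(a) Existence. Each datum in $B_R$ gives a solution $S_T(u_0,v_0)\in C([-T,T];E)$ of \eqref{sys}, obtained as a limit of classical solutions. For data in $H^\infty\times H^\infty$ it is the classical solution and lies in $C([-T,T];H^\infty\times H^\infty)$.

(b) Uniqueness. $S_T$ is the only continuous extension to $B_R$ of the classical solution map.

(c) Lipschitz continuity. $S_T:B_R\to C([-T,T];E)$ is Lipschitz continuous and real analytic.
\end{theorem}

The case $a=0$, $\sigma=-3/4$ is the well-posedness theorem of \cite{GW}. At the other end one may take $\sigma=-1$, any $1/3\le c<1$ and any $a<1$. In the resonant case no condition on the concentration of $\hat u_0$ is needed.

\begin{theorem}\label{thm2}
Let $\beta=0$, $-1\le\sigma\le-3/4$, $0\le c<1$ and $\sigma/4<s\le0$. Then (a), (b) and (c) of Theorem \ref{thm1} hold with $E=H^s\times\W^{\sigma,c}$.
\end{theorem}

In particular, for every $s\in(-1/4,0]$, all data in $H^s\times H^{-3/4}$ have solutions in $C([-T,T];H^s\times H^{-1})$, with Lipschitz dependence. The condition on $v_0$ also holds for large classes of data in every $H^\sigma$, $\sigma>-1$. Fix a real $\chi\in C_c^\infty$ with $\sum_k\chi(x-k)=1$, and independent random signs $\omega_k$. Following Murphy \cite{Mur}, put $v_0^\omega=\sum_k\omega_k\chi(\cdot-k)v_0$.

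\begin{corollary}\label{cor}
Let $-1<\sigma\le-3/4$ and $v_0\in H^\sigma$. Assume that $u_0\in\U^a$ with $0\le a<-\sigma$, or that $\beta=0$ and $u_0\in H^s$ with $\sigma/4<s\le0$. Then Theorem \ref{thm1} or \ref{thm2} applies almost surely to $(u_0,v_0^\omega)$. If $v_0$ has compact support, it applies to $(u_0,v_0)$ itself.
\end{corollary}

None of the upper bounds on $a$ and $c$, or the lower bounds on $s$ and $\sigma$, can be relaxed if the flow is to remain smooth.

\begin{proposition}\label{sharp}
Fix $0<t\le1$ and consider the classical solution map at time $t$, near the origin.

(a) Let $\gamma\ne0$, $-1\le\sigma\le-3/4$ and $0\le c<1$. If $a\ge-\sigma$ or $4a>3+3c$, the map has no $C^2$ extension from $\U^a\times\V^{\sigma,c}$ to itself. If $s<\sigma/4$, it has none from $H^s\times\W^{\sigma,c}$ to $H^s\times H^\sigma$.

(b) If $-1\le\sigma<-3/4$, the map $v_0\mapsto v(t)$ with $u_0=0$ has no $C^3$ extension from $\V^{\sigma,1}$ to $H^\sigma$.

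(c) If $\sigma<-1$ and $c>1/3$, that map has no $C^2$ extension from $\V^{\sigma,c}$ to $\mathcal D'$.
\end{proposition}

Our results are local in time, and they do not include the endpoints $4a=3+3c$ and $s=\sigma/4$. They do not cover every $v_0\in H^\sigma$ with $\sigma<-3/4$. For such data only continuous dependence is possible, and we do not treat that question.

For the single equations there are related results in Fourier--Lebesgue and modulation spaces: see \cite{Gr,SG} for the cubic Schr\"odinger equation and \cite{GV,OW} for modified KdV. The closest is that of Chapouto, Correia and Ramos \cite{CCR}, who proved analytic LWP of KdV in $\mathcal FL^{s,p}$ for $s>\max\{-\frac12-\frac1p,-1+\frac1{2p}\}$. For $p<\infty$ those spaces lie in $\V^{-1,1-2/p}$, by \eqref{FL}. Morrey norms on the Fourier side were used for generalized KdV in \cite{MS}.

The proof does not use the scaling argument or the space $\bar F^s$ of \cite{GW}. We write
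\[
v=-6q,\qquad q=r_x+r^2+w .
\]
This is the generalized Miura transform that Christ, Colliander and Tao \cite{CCT} introduced for KdV. It satisfies
\begin{equation}\label{miura}
\begin{split}
q_t+q_{xxx}-6qq_x={}&(\partial_x+2r)\big(r_t+r_{xxx}-6(r^2+w)r_x\big)\\
&+w_t+w_{xxx}-6(r^2+w)w_x .
\end{split}
\end{equation}
To avoid inverting $\partial_x+2r$, we split $|u|^2=F+G$ according to the frequencies of the two factors. With $\gamma'=-\gamma/6$ we then solve
\begin{equation}\label{new}
\begin{cases}
iu_t+u_{xx}=-6\alpha u(r_x+r^2+w)+\beta|u|^2u,\\
r_t+r_{xxx}=6(r^2+w)r_x+\gamma'F,\\
w_t+w_{xxx}=6(r^2+w)w_x+\gamma'(G_x-2rF).
\end{cases}
\end{equation}
By \eqref{miura}, smooth solutions of \eqref{new} give solutions of \eqref{sys}. Every nonlinear term is estimated through an $L^2$ bilinear bound whose gain is the relative velocity of the two waves. The conditions $a<1$ and $c<1$ make this gain summable. Where a long wave travels with a short wave, the interaction is non-resonant, as in \cite{CL,GW}. In Theorem \ref{thm2} the long wave radiated by $u$ may concentrate in frequency, but it is bounded in the Wiener algebra. This is the reason for the summand $\cA^\sigma$.

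Section 2 contains the bilinear bounds. Sections 3 and 4 treat the self-interactions and the coupling terms. The theorems and the corollary are proved in Section 5, and Proposition \ref{sharp} in Section 6.

\subsection*{Notations}
We write $\jb x=(1+x^2)^{1/2}$. The letters $A,B,H,M,N$ denote dyadic numbers $\ge1$, and $P_N$ is the sharp projection to $N\le\jb\xi<2N$. We fix $\epsilon>0$ small in terms of the exponents in the theorems, then $\delta>0$ much smaller than $\epsilon$, and put
\[
b=\tfrac12+\delta,\qquad b'=\tfrac12-2\delta,\qquad\kappa=17\delta,\qquad\theta=\sigma+1\in[0,\tfrac14].
\]
The unknown $r$ is measured by
\[
\norm f_{\cR}=\norm f_{H^\theta}+\norm f_{\cM},\qquad
\norm f_{\cM}=\sup_I\,\jb{\nu(I)}^{-c/2}\norm{\jb\eta^{1/4}\hat f}_{L^2(I)} .
\]
Thus $\norm f_\cR=\norm{\jb{\partial_x}f}_{\V^{\sigma,c}}$ and $H^{1/4}\subset\cR\subset L^2$.

We use Bourgain spaces \cite{B93}. Given a dispersion relation $h$, we call $\jb{\tau-h(\xi)}$ the modulation. For $d\in\R$ and a norm $E$ that depends only on the modulus of the Fourier transform, let
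\[
f^*_d(\xi)=\norm{\jb{\tau-h(\xi)}^d\hat f(\xi,\tau)}_{L^2_\tau},\qquad
\norm f_{X^d_h(E)}=\norm{\mathcal F^{-1}f^*_d}_E .
\]
We write $S^d(E)$ when $h=-\xi^2$ and $K^d(E)$ when $h=\eta^3$, and we omit $E$ when $E=L^2$. These spaces consist of all functions of finite norm. Finally,
\begin{align*}
\norm f_Z&=\norm f_{K^b(H^\theta)}+\norm{\jb\eta\hat f}_{L^1(\R^2)},& Y&=K^b(\cR)+Z,\\
\norm f_{Z'}&=\norm f_{K^{-b'}(H^\theta)}+\norm{\jb\eta\jb{\tau-\eta^3}^{-1+\delta}\hat f}_{L^1(\R^2)},& Y'&=K^{-b'}(\cR)+Z'.
\end{align*}
Only Theorem \ref{thm2} needs $Z$ and $Z'$.

\section{$L^2$ bilinear estimates}

Let $[f_1,f_2]_m$ be the product in which the interaction of the spatial frequencies $\xi_1,\xi_2$ is multiplied by $m(\xi_1,\xi_2)$. In $[u_1,\bar u_2]_m$, the variable $\xi_j$ is the frequency of $u_j$. The next lemma is the Cauchy--Schwarz argument of \cite{KPV96,Tao}, with the Jacobian kept as a weight.

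\begin{lemma}\label{bil}
Let $f_j$ have dispersion relation $h_j$, and put $D=\jb{h_1'(\xi_1)-h_2'(\xi_2)}$. Assume one of the following:
\begin{enumerate}
\item[(i)] $h_1=h_2=h\in C^2$ and $|h''|\sim1$;
\item[(ii)] $h_1=-\xi^2$ and $h_2=\eta^3$, so that $D=\jb{2\xi+3\eta^2}$;
\item[(iii)] $h_1=h_2=\eta^3$, and $D\ges\eta_1^2+\eta_2^2$ on the support of $m$.
\end{enumerate}
Then
\begin{align}
\norm{[f_1,f_2]_m}_{L^2}^2&\les\iint |m|^2D^{-1+\kappa}f_{1,b'}^*(\xi_1)^2f_{2,b'}^*(\xi_2)^2\,d\xi_1d\xi_2,\label{b1}\\
\norm{[f_1,f_2]_m}_{L^2}^2&\les\iint |m|^2D^{-1}f_{1,b}^*(\xi_1)^2f_{2,b}^*(\xi_2)^2\,d\xi_1d\xi_2.\label{b2}
\end{align}
For $h_1=h_2=-\xi^2$ we also have
\begin{equation}\label{b3}
\norm{[u_1,\bar u_2]_m}_{L^2}^2\les\iint\frac{|m|^2}{|\xi_1-\xi_2|}\,u_{1,b}^*(\xi_1)^2u_{2,b}^*(\xi_2)^2\,d\xi_1d\xi_2 .
\end{equation}
\end{lemma}

\begin{proof}
Fix the output frequency $\zeta$ and let $\Phi(\xi)=h_1(\xi)+h_2(\zeta-\xi)$, so that $D=\jb{\Phi'}$. We have
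\[
\int\frac{d\mu}{\jb\mu^{2b'}\jb{\mu-x}^{2b'}}\les\jb x^{-1+8\delta},\qquad
\int\frac{d\mu}{\jb\mu^{2b}\jb{\mu-x}^{2b}}\les\jb x^{-2b}.
\]
By Cauchy--Schwarz in $(\xi_1,\tau_1)$, it therefore suffices to bound
\[
\int\frac{D^{1-\kappa}\,d\xi}{\jb{\tau-\Phi(\xi)}^{1-8\delta}}\qquad\text{and}\qquad\int\frac{D\,d\xi}{\jb{\tau-\Phi(\xi)}^{2b}}
\]
uniformly in $\zeta,\tau$, the integrals being over the support of $m$.

The part of the support where $D\sim H$ lies in $O(1)$ intervals of length $O(H)$ on which $D\sim H$. Indeed, $|\Phi''|\sim1$ in (i); $\Phi'$ is quadratic with a fixed leading coefficient in (ii); and $\Phi'$ is affine and $|\xi|\les H^{1/2}$ in (iii). So $H\les1$ contributes $O(1)$ to both integrals. For $H\gg1$, the function $\Phi$ varies by $O(H^2)$ on each interval. Taking it as the variable, we bound the contribution to the first integral by $H^{-\kappa+16\delta}=H^{-\delta}$, which is summable. The same substitution bounds the second integral, since $\Phi$ has $O(1)$ intervals of monotonicity. For \eqref{b3} the phase is $-\xi^2+(\xi-\zeta)^2$, which is affine with slope $-2\zeta$.
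\end{proof}

On one dyadic shell, Airy waves are rescaled waves of type (i). Suppose that $f$ has frequencies $\eta\sim N\gg1$, $\eta>0$, and put $\tilde f(x,t)=N^{1/2}f(N^{1/2}x,t)$. The frequencies of $\tilde f$ are $\xi=N^{1/2}\eta\sim N^{3/2}$. There the function $h(\xi)=N^{-3/2}\xi^3=\eta^3$ satisfies $h''\sim1$, and we extend it to $\R$ with this property. Since $\nu(I)\sim N^{1/2}|I|$ on the shell,
\begin{equation}\label{scale}
\norm{\tilde f}_{X^d_h}\sim N^{1/4}\norm f_{K^d},\qquad\norm{\tilde f}_{X_h^d(\U^c)}\sim\norm f_{K^d(\cM)} .
\end{equation}
Complex conjugation exchanges positive and negative frequencies and preserves all the Airy norms.

\begin{corollary}\label{cb}
Let $0\le a<1$.

(a) If $|h''|\sim1$, then $\norm{uf}_{L^2}=\norm{u\bar f}_{L^2}\les\norm u_{X_h^{b'}(\U^a)}\norm f_{X_h^{b'}}$.

(b) If $|m|\le\jb{2\xi+3\eta^2}^\epsilon$, then $\norm{[u,f]_m}_{L^2}\les\norm u_{S^{b'}(\U^a)}\norm f_{K^{b'}}$.

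(c) If $|m|\le1$, and $|\eta_1|+|\eta_2|\les N$ and $|\eta_1^2-\eta_2^2|\ges N^2$ on its support, then $\norm{[f_1,f_2]_m}_{L^2}\les N^{-1+\kappa}\norm{f_1}_{K^{b'}}\norm{f_2}_{K^{b'}}$.

(d) $S^{b'}\subset L^4(\R^2)$, and $\norm{P_Nf}_{L^4}\les N^{-1/8}\norm f_{K^{b'}}$. Hence $K^{b'}\subset L^4(\R^2)$.

(e) $\norm{P_Nr\,P_{N'}f}_{L^2}\les\max(N,N')^{-1/2}\norm r_Y\norm f_{K^{b'}}$.
\end{corollary}

\begin{proof}
A dyadic decomposition about $\xi_0$ gives
\[
\int\jb{\xi-\xi_0}^{-1+\kappa+2\epsilon}|\hat f|^2d\xi\les\norm f_{\U^a}^2,
\]
because $a+\kappa+2\epsilon<1$. With \eqref{b1} this proves (a) and (b). Part (c) is \eqref{b1} in case (iii).

Part (a) with $a=0$ gives $X_h^{b'}\subset L^4$. For $N\gg1$, (d) follows from this and \eqref{scale}, as $\norm{\tilde f}_{L^4}=N^{3/8}\norm f_{L^4}$. For $N\les1$ use Bernstein's inequality and Sobolev embedding in time.

For (e), use (c) if $N\not\sim N'$, and (d) if $N,N'\les1$. Let $N\sim N'\gg1$. If $r\in Z$, use $\norm{P_Nr}_{L^\infty}\les N^{-1}\norm r_Z$. If $r\in K^b(\cR)$, we may assume that both factors have positive frequencies. Then (a), with $c$ in place of $a$, and \eqref{scale} give the claim, as $\norm{\tilde r\tilde f}_{L^2}=N^{3/4}\norm{rf}_{L^2}$.
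\end{proof}

\section{Estimates for the self-interaction terms}

The following conventions hold here and in Section 4. We argue by duality, with a test function $\phi\in S^{b'}$ or $\psi\in K^{b'}$, and we normalize the given norms to be $1$. We may assume that all Fourier transforms are nonnegative. In a given region of frequencies we may then restrict each factor to a set that contains its frequency, keep a restriction on a pair as a symbol $m$, drop the other restrictions, and apply H\"older's inequality. The integrals converge absolutely, and this defines the products.

The largest modulation in an interaction is $\ges\jb\Omega$, where $\Omega$ is the resonance function. Putting the factor that carries it in $L^2$ and the other two in $L^4$, we obtain
\begin{equation}\label{tri}
\text{a trilinear form with multiplier at most }\jb\Omega^{b'}\text{ is }\les\prod_{j=1}^3\norm{f_j}_{X_{h_j}^{b'}},
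\end{equation}
whenever each $h_j$ is $-\xi^2$ or $\eta^3$.

\begin{proposition}\label{nls}
If $|h''|\sim1$ and $0\le a<1$, then
\[
\norm{u_1\bar u_2u_3}_{X_h^{-b'}(\U^a)}\les\prod_{j=1}^3\norm{u_j}_{X_h^b(\U^a)} .
\]
\end{proposition}

\begin{proof}
Let $\phi\in X_h^{b'}$ have frequencies $\xi$ in an interval $I$ of length $L\ge1$. We must show that $\int u_1\bar u_2u_3\bar\phi\les L^{a/2}$. Here $\xi=\xi_1-\xi_2+\xi_3$, and by symmetry $|\xi-\xi_1|\le|\xi-\xi_3|$.

If $|\xi-\xi_1|\le L$, we restrict $u_1$ to $3I$, so that $\norm{u_1}_{X_h^b}\les L^{a/2}$. Corollary \ref{cb}(a) then gives $\norm{u_1u_3}_{L^2}\norm{u_2\phi}_{L^2}\les L^{a/2}$.

Otherwise $|\xi-\xi_1|\sim A$ and $|\xi-\xi_3|\sim B$ with $L\les A\le B$. We restrict $u_1$ to an interval of length $O(A)$, and $u_2,u_3$ to one of length $O(B)$. Their $X_h^b$ norms are then $\les A^{a/2},B^{a/2},B^{a/2}$. The resonance function $h(\xi_1)-h(\xi_2)+h(\xi_3)-h(\xi)$ is a double integral of $h''$ over a rectangle, so it has size $AB$.

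If $\phi$ has the largest modulation, Bernstein's inequality gives the bound
\[
\norm\phi_{L^2_tL^\infty_x}\norm{u_1}_{L_t^\infty L^2_x}\norm{u_2u_3}_{L^2}\les L^{1/2}(AB)^{a/2-b'} .
\]
If $u_j$ has it, we use $X_h^{1/2-1/p}\subset L^p_tL^2_x$ for $2\le p<\infty$. This gives
\[
\norm\phi_{L_t^{1/(2\delta)}L_x^\infty}\les L^{1/2},\qquad
\norm{u_j}_{L_t^{1/b'}L^2_x}\les(AB)^{2\delta-b}\norm{u_j}_{X^b_h}.
\]
We put the product of the other two factors in $L^2$ by Corollary \ref{cb}(a), using the $X_h^b$ norm of $u_1$ if it is one of them. As $b-2\delta\ge b'$, we get the same bound. Finally,
\[
L^{1/2}(AB)^{a/2-b'}\les L^{a/2}A^{2\delta}B^{(a-1)/2+2\delta},
\]
which is summable over $A\le B$.
\end{proof}

\begin{proposition}\label{cubic}
We have
\begin{align}
\norm{r_1r_2\partial_xw}_{K^{-b'}(H^\epsilon)}&\les\norm{r_1}_Y\norm{r_2}_Y\norm w_{K^b(H^\epsilon)},\label{c1}\\
\norm{r_1r_2\partial_xr_3}_{K^{-b'}(\cR)}&\les\norm{r_1}_Y\norm{r_2}_Y\norm{r_3}_Y.\label{c2}
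\end{align}
\end{proposition}

\begin{proof}
Let $\eta_1,\dots,\eta_4$ be the frequencies of the three factors and of $\bar\psi$. They sum to zero. Let $\max|\eta_j|\sim N$. If $N\les1$, put all four functions in $L^4$. So let $N\gg1$.

\emph{Case 1: $\min|\eta_j|\le\frac12\max|\eta_j|$.} Corollary \ref{cb}(c), applied to the factors with the largest and smallest frequencies, gives $N^{-1+\kappa}$. One of the other two factors has frequency $\sim N$. For \eqref{c1}, the multiplier $\jb{\eta_4}^\epsilon|\eta_3|\jb{\eta_3}^{-\epsilon}$ is $\les N$, and Corollary \ref{cb}(d) gives the total $N^{\kappa-1/8}$. For \eqref{c2} we estimate the stronger norm $K^{-b'}(H^{1/4})$, for which the multiplier is $\les N^{5/4}$. At least one of the other two factors is an $r_j$, so Corollary \ref{cb}(e) gives the total $N^{\kappa-1/4}\log^2N$. Both bounds are summable.

\emph{Case 2: $\min|\eta_j|>\frac12\max|\eta_j|$.} With $f=w$ or $f=r_3$, two applications of Corollary \ref{cb}(e) bound the form by
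\begin{equation}\label{diag}
\norm{r_1}_Y\norm{r_2}_Y\norm{P_{\sim N}f}_{K^b}\norm{P_{\sim N}\psi}_{K^{b'}} .
\end{equation}
Cauchy--Schwarz in $N$ now proves \eqref{c1}.

We turn to \eqref{c2}. If some $r_j$ is in $Z$, we put it in $L^\infty$ and apply Corollary \ref{cb}(e) to the other two. The output is then $O(N\cdot N^{-1}\cdot N^{-1/2})$ in $L^2$, which is summable in $K^0(H^{1/4})$.

Assume that all $r_j$ are in $K^b(\cR)$. Then \eqref{diag} controls the $H^\theta$ part of the norm. It also controls the $\cM$ part if $c=0$, when $\cM=H^{1/4}$. Let $c>0$. In the present case exactly two of the $\eta_j$ are positive. So, up to conjugation, the output is dominated on the Fourier side by terms $Nf_1\bar f_2f_3$, where the $f_j$ have positive frequencies $\sim N$. The rescaling takes such a term to $\tilde f_1\overline{\tilde f_2}\tilde f_3$. By Proposition \ref{nls} and \eqref{scale}, the output on each half-shell $J_N^\pm=\{\pm\eta>0,\ N\le\jb\eta<2N\}$ is $O(1)$ in $K^{-b'}(\cM)$. It remains to note that
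\[
\sum_{J_N^\pm\cap I\ne\emptyset}\jb{\nu(I\cap J_N^\pm)}^c\les\jb{\nu(I)}^c .
\]
This holds because all but two of these half-shells lie in $I$, and their measures grow geometrically.
\end{proof}

\begin{proposition}\label{quad}
If $\norm w_{K^b(H^\epsilon)}=1$, then
\begin{gather*}
\norm{w\partial_xf}_{K^{-b'}(H^\epsilon)}\les\norm f_{K^b(H^\epsilon)},\qquad
\norm{w\partial_xf}_{K^{-b'}(\cR)}\les\norm f_{K^b(\cR)},\\
\norm{w\partial_xf}_{Y'}\les\norm f_Z .
\end{gather*}
\end{proposition}

\begin{proof}
Let $\eta_1,\eta_2$ be the frequencies of $w,f$, and $\eta=\eta_1+\eta_2$.

\emph{Case 1: $|\eta_1|\le|\eta_2|/4$.} Here $D\sim\jb{\eta_2}^2$ and $\jb\eta\sim\jb{\eta_2}$. By \eqref{b2},
\[
\norm{[w,\partial_xf]_m}_{L^2}^2\les\iint|m|^2w_b^*(\eta_1)^2f_b^*(\eta_2)^2\,d\eta_1d\eta_2
\]
for every $m$ supported in this region. This gives the bounds in $K^0(H^\epsilon)$ and $K^0(H^\theta)$. It also gives the bound in $K^0(\cM)$: for fixed $\eta_1$, the condition $\eta\in I$ confines $\eta_2$ to two intervals of $\nu$-measure $\les\nu(I)$.

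For $f\in Z$ we need the $L^1$ part of $Z'$ as well. With $\mu_j=\tau_j-\eta_j^3$ we have $\tau-\eta^3=\mu_1+\mu_2-3\eta_1\eta_2\eta$. Its derivative in $\eta_1$ has size $\eta_2^2$. Hence $\jb{\tau-\eta^3}^{-1+\delta}$ has norm $\les|\eta_2|^{-1}$ in $L^2_{\eta_1}$, which cancels the derivative on $f$. By Cauchy--Schwarz in $\eta_1$, the $L^1$ part is
\[
\les\norm{\jb\eta\hat f}_{L^1}\int\norm{\hat w(\eta_1,\eta_1^3+\mu_1)}_{L^2_{\eta_1}}d\mu_1\les\norm f_Z\norm w_{K^b}.
\]

\emph{Case 2: $|\eta_1|>|\eta_2|/4$.} We bound this part in $K^{-b'}(H^{1/4})$ by $\norm f_{K^b}$, which suffices for all three estimates. Let $\jb{\eta_1}\sim N$, $\jb{\eta_2}\sim N_2$, $\jb\eta\sim N_3$, and $n=\min(N_2,N_3)$. Then $\max(N_2,N_3)\sim N$. The form without multiplier is $\les N^{-1+\kappa}n^{-1/2}$ times the $K^{b'}$ norms. For $n\ge2$ this follows from \eqref{tri}, as $|\Omega|=3|\eta_1\eta_2\eta|\sim N^2n$. For $n=1$ and $N\gg1$, apply Corollary \ref{cb}(c) to $w$ and the factor of low frequency. For $N\les1$ it is clear. The multiplier is $N_2N_3^{1/4}N^{-\epsilon}\les N^{1-\epsilon}n^{1/2}$. So each block contributes $N^{\kappa-\epsilon}$, and the blocks can be summed.
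\end{proof}

\section{Estimates for the coupling terms}

\begin{proposition}\label{pot}
Let $E=\U^a$ with $0\le a<1$, or $E=H^s$ with $-1/4<s\le0$. Then
\begin{align*}
\norm{uf}_{S^{-b'}(E)}+\norm{u\partial_xf}_{S^{-b'}(E)}&\les\norm u_{S^b(E)}\norm f_{K^b},\\
\norm{uf_1f_2}_{S^{-b'}(E)}&\les\norm u_{S^b(E)}\norm{f_1}_{K^b}\norm{f_2}_{K^b}.
\end{align*}
\end{proposition}

\begin{proof}
Let $E=\U^a$. By Corollary \ref{cb}(b), $uf\in L^2$. Also
\[
\int uf_1f_2\bar\phi\le\norm{uf_1}_{L^2}\norm{f_2}_{L^4}\norm\phi_{L^4}\les1 .
\]
Since $L^2\subset\U^a$, only $u\partial_xf$ remains. Let $\xi,\eta$ be the frequencies of $u,f$, and restrict $\xi+\eta$ to an interval $I$ with $|I|\ge1$. Where $D=\jb{2\xi+3\eta^2}\ge\eta^2/10$, the square of the $L^2$ norm is, by \eqref{b2},
\[
\les\int f_b^*(\eta)^2\int_{I-\eta}u_b^*(\xi)^2\,d\xi\,d\eta\les|I|^a .
\]
Elsewhere $|\eta|>3$ and $|2\xi+3\eta^2|<\eta^2/10$. For $|\eta|\sim N$, the resonance function $\Omega=\eta(\eta^2+\eta+2\xi)$ then has size $N^3$. We restrict $u$ to an interval of length $O(|I|N)$. Then \eqref{tri} gives $N^{1-3b'+a/2}|I|^{a/2}$, which is summable in $N$.

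Let $E=H^s$, and let $\zeta$ be the output frequency. If $\jb\xi\les\jb\zeta$, apply the case $a=0$ to $\jb{\partial_x}^su$. Suppose that $\jb\xi\sim M\gg\jb\zeta$, so that $\norm u_{S^b}\les M^{1/4}$ after restriction. In the bilinear terms $|\eta|\sim M$ and $|\Omega|\sim M^3$, so \eqref{tri} gives $M^{5/4-3b'}$. In the trilinear term some $f_j$ has frequency $\ges M$. Pairing it with $u$, we have $D\ges M^2$, so \eqref{b1} and the $L^4$ bounds give $M^{1/4-1+\kappa}$. Both bounds are summable.
\end{proof}

We turn to the terms generated by $|u|^2$. For the frequencies $\xi_1,\xi_2$ of $u_1,u_2$, put
\[
\eta=\xi_1-\xi_2,\qquad\lambda=\xi_1+\xi_2+\eta^2,\qquad\text{so that}\quad 2\xi_j=\lambda-\eta^2\pm\eta .
\]
In $\int u_1\bar u_2\bar\psi$ the resonance function is $\eta\lambda$. The weight of Lemma \ref{bil} for the pair $u_j,\psi$ is
\[
D_j=\jb{2\xi_j+3\eta^2}=\jb{\lambda+2\eta^2\pm\eta}.
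\]
Given a set $\cE$ of pairs $(\xi_1,\xi_2)$, we write
\[
F=[u_1,\bar u_2]_{1_\cE},\qquad G=u_1\bar u_2-F .
\]
Both sets $\cE$ used below are symmetric in $\xi_1,\xi_2$. So $F$ and $G$ are real when $u_1=u_2$.

\begin{proposition}\label{forc1}
Assume \eqref{range}, and let $\cE=\{|\eta|\ge1000\}$. If $\norm{u_j}_{S^b(\U^a)}=1$ and $\norm r_{K^b}=1$, then
\[
\norm{G_x}_{K^{-b'}(H^\epsilon)}+\norm{rF}_{K^{-b'}(H^\epsilon)}+\norm F_{K^{-b'}(\cR)}\les1 .
\]
\end{proposition}

\begin{proof}
\emph{The term $G_x$.} Let $\jb{\xi_1}\sim\jb{\xi_2}\sim M$. As $|\eta|\les1$, we have
\begin{equation}\label{low}
|\eta|\les M^{-b'}\jb{\eta\lambda}^{b'} .
\end{equation}
We put the factor with the largest modulation in $L^2$. If it is $\psi$, we use $\norm{u_1\bar u_2}_{L^2}\les M^{a/2}$, from Corollary \ref{cb}(a). If it is $u_j$, we use $\norm{u_j}_{S^b}\les M^{a/2}$ and Corollary \ref{cb}(b). The resulting bound $M^{a/2-b'}$ is summable.

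\emph{The term $rF$.} Let $\eta_1$ be the frequency of $r$, and $\eta_2=\eta_1+\eta$ that of $\psi$. Put $D_{jk}=\jb{2\xi_j+3\eta_k^2}$. Taking differences and using $|\eta|\ge1$, we find
\[
\max_{j,k}D_{jk}\ges|\xi_1-\xi_2|+|\eta_1^2-\eta_2^2|\ges|\eta_1-\eta_2|+|\eta_1+\eta_2|\ges\jb{\eta_2}.
\]
Where the maximum is $D_{jk}$, we pair $u_j$ with the $k$-th Airy factor and let $D_{jk}^\epsilon$ absorb $\jb{\eta_2}^\epsilon$. Corollary \ref{cb}(b), applied to both pairs, gives the claim.

\emph{The term $F$.} Let the frequencies of $\psi$ lie in an interval $I$ on which $|\eta|\sim N$, of length $L$ with $N^{-1/2}\le L\les N$. We claim that
\begin{equation}\label{claim}
\int F\bar\psi\les N^{-1+\kappa}(NL)^{a/2}+N^{-1/2}.
\end{equation}
Restrict to $H\le\jb\lambda<2H$. Then each $\xi_j$ lies in an interval of length $O(NL+H)$. For fixed $\eta$ it lies in one of length $O(H)$. If $H\ge2$, the largest modulation is $\ges NH$.

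Suppose that $H\ge2$ and that $\psi$ has the largest modulation. For fixed $\xi_1$, the frequency $\xi_2$ lies in an interval of length $O(\min(L,H))$. Also
\[
(NL+H)\jb{\min(L,H)}\les NLH .
\]
So \eqref{b3} gives the bound
\[
(NH)^{-b'}N^{-1/2}(NLH)^{a/2}\le N^{-1+\kappa}H^{a/2-b'}(NL)^{a/2}.
\]

Suppose instead that $H=1$, or that $u_2$ has the largest modulation; the case of $u_1$ is the same. We put $u_2$ in $L^2$ and pair $u_1$ with $\psi$. Where $H\le NL$ and $|\lambda|\le\eta^2$, we have $D_1\sim N^2$. By \eqref{b1} the pair is then $O(N^{-1+\kappa}H^{a/2})$ in $L^2$, and we obtain
\[
H^{-1/2}(NL)^{a/2}\cdot N^{-1+\kappa}H^{a/2}.
\]
Elsewhere $H\ge2$ and $H\ges NL$, and Corollary \ref{cb}(b) gives $(NH)^{-1/2}H^{a/2}$. Summing over $H$ proves \eqref{claim}.

Taking $L\sim N$ in \eqref{claim}, we get
\[
\norm{P_NF}_{K^{-b'}(H^\theta)}\les N^{\sigma+a+\kappa}+N^{-1/4}.
\]
Since $\nu(I)\sim N^{1/2}L$ ranges between $1$ and $N^{3/2}$, we also get
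\[
\norm{P_NF}_{K^{-b'}(\cM)}\les N^{(a-3)/4+\kappa}\big(1+N^{3(a-c)/4}\big)+N^{-1/4}.
\]
By \eqref{range}, all these powers of $N$ are negative.
\end{proof}

For $u\in H^s$ we place fewer interactions in $F$. Put $y=-(\xi_1+\xi_2)$, so that $\lambda=\eta^2-y$ and $D_j=\jb{3\eta^2-y\pm\eta}$. The next set contains the resonance $y=\eta^2$ and the coherence $y=3\eta^2$. It avoids $y=\frac34\eta^2$, where both Airy factors in the estimate for $rF$ could travel with $u$.

\begin{proposition}\label{forc2}
Assume the hypotheses of Theorem \ref{thm2}, and let
\[
\cE=\{|\eta|\ge1000,\ \tfrac78\eta^2\le y\le4\eta^2\}.
\]
If $\norm{u_j}_{S^b(H^s)}=1$ and $\norm r_{K^b}=1$, then
\[
\norm{G_x}_{K^{-b'}(H^\epsilon)}+\norm{rF}_{K^{-b'}(H^\epsilon)}+\norm F_{Y'}\les1 .
\]
\end{proposition}

\begin{proof}
Recall that $1+4s>0$.

\emph{The term $G_x$.} For $|\eta|<1000$, \eqref{low} and \eqref{tri} give the summable bound $M^{-2s-b'}$. On the rest of the complement of $\cE$, let $|\eta|\sim N$ and $\eta^2+|y|\sim H\ges N^2$. There $|\lambda|\sim D_j\sim H$ and $|\xi_j|\les H$, so $\norm{u_j}_{S^b}\les H^{-s}$ after restriction. The largest modulation is $\ges NH$. If $\psi$ has it, \eqref{b3} gives
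\[
N^{1+\epsilon}(NH)^{-b'}N^{-1/2}H^{-2s}=N^{\epsilon+2\delta}H^{-(1+4s)/2+2\delta}.
\]
If $u_j$ has it, \eqref{b1} gives
\[
N^{1+\epsilon}(NH)^{-1/2}H^{-(1-\kappa)/2}H^{-2s}=N^{1/2+\epsilon}H^{-1-2s+\kappa/2}.
\]
Both bounds are summable over $H\ges N^2$ and $N$.

On $\cE$ with $|\eta|\sim N$ we have $|\xi_j|\sim N^2$. So from now on $\norm{u_j}_{S^b}\les N^{-2s}$.

\emph{The term $rF$.} Use $\eta_k$ and $D_{jk}$ as in the previous proof. Suppose that $|3\eta_k^2-y|<\eta^2/100$ for both $k=1,2$. Since $\eta_2-\eta_1=\eta$, this gives $|\eta_1+\eta_2|<|\eta|/150$, and so $|\eta_k|<0.51|\eta|$. Then $y<0.8\eta^2$, which is false on $\cE$. Hence $D_{1k}\ges N^2$ for some $k$. If $|\eta_2|\ge2|\eta|$, we also have $D_{12}\ges\eta_2^2$. Thus $D_{1k}\ges N^2+\eta_2^2$ for some $k$. We apply \eqref{b1} to $u_1$ and the $k$-th Airy factor, with $m=D^{\epsilon/2}1_{D\ges N^2}$, and put the other two factors in $L^4$. The result $N^{-1-4s+\kappa+\epsilon}$ is summable.

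\emph{The term $F$.} Where $y>2\eta^2$ we have $|\eta\lambda|\sim N^3$. By \eqref{tri}, this part is $O(N^{1/4-3b'-4s})$ in $K^{-b'}(H^{1/4})$, which is summable.

Where $y\le2\eta^2$ we have $D_j\sim N^2$, and we estimate in $Z'$. Putting $u_2$ in $L^2$ and using \eqref{b1}, we bound the $K^{-b'}(H^\theta)$ norm by $N^{\theta-1+\kappa-4s}=N^{\sigma-4s+\kappa}$. For the $L^1$ norm put $\mu_j=\tau_j+\xi_j^2$. Then $\tau-\eta^3=\mu_1-\mu_2-\eta\lambda$, and
\[
|\partial_{\xi_j}(\eta\lambda)|=|2\xi_j+3\eta^2|\sim N^2 .
\]
When one $\xi_j$ is fixed, the other ranges over $O(1)$ intervals of length $O(N)$. So the kernel $\jb{\tau-\eta^3}^{-1+\delta}$ has integral $\les N^{-2+3\delta}$ in either variable. We apply Schur's test for fixed $\mu_1,\mu_2$, and then integrate in $\mu_1,\mu_2$ using $b>1/2$. The $L^1$ part of the norm is therefore $\les N\cdot N^{-2+3\delta}N^{-4s}$. Both bounds are summable, since $\sigma<4s$ and $1+4s>0$.
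\end{proof}

\section{Proof of the main theorems}

Let $W_h(t)$ be the Fourier multiplier $e^{ith(\xi)}$. Fix $\rho\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$, and put $\norm f_{\mathcal B}=\norm{\jb{\partial_x}f}_{\cA^\sigma}$.

\begin{lemma}\label{lin}
Let $E$ be one of $\U^a,H^s,H^\epsilon,\cR$, and let $0<T\le1$. Then
\begin{gather*}
\norm{\rho(t)W_h(t)f}_{X_h^b(E)}\les\norm f_E,\qquad\sup_t\norm{f(t)}_E\les\norm f_{X^b_h(E)},\\
\Big\|\rho(t/T)\int_0^tW_h(t-t')g(t')\,dt'\Big\|_{X_h^b(E)}\les T^\delta\norm g_{X_h^{-b'}(E)} .
\end{gather*}
For $h=\eta^3$ the same holds with $E$, $X^b_h(E)$, $X_h^{-b'}(E)$ replaced by $\mathcal B$, $Z$, $Z'$.
\end{lemma}

\begin{proof}
Fix the spatial frequency and remove the factor $e^{ith}$. The first two estimates are then immediate. The third is the scalar inequality
\[
\Big\|\rho(t/T)\int_0^tg\Big\|_{H^b}\les T^{1-b-b'}\norm g_{H^{-b'}}
\]
of \cite[Lemma 2.1]{GTV}, where $1-b-b'=\delta$. For the $L^1$ part of $Z$, note that the Fourier transform in $t$ of $\rho(t/T)(e^{it\mu}-1)/\mu$ has $L^1$ norm $\les\min(T,|\mu|^{-1})\les T^\delta\jb\mu^{-1+\delta}$.
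\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
In the first theorem let
\[
\cR_0=\cR,\qquad\mathcal X=S^b(\U^a)\times K^b(\cR)\times K^b(H^\epsilon),
\]
and take $\cE$ from Proposition \ref{forc1}. In the second let
\[
\cR_0=\cR+\mathcal B,\qquad\mathcal X=S^b(H^s)\times Y\times K^b(H^\epsilon),
\]
and take $\cE$ from Proposition \ref{forc2}. In both cases $r$ and $w$ are real.

\emph{Step 1: the data.} Put $q_0=-v_0/6$, and let $\Pi$ be the projection to $|\eta|>N_0$. We look for $r_0,w_0$ with
\[
r_0=\partial_x^{-1}\Pi(q_0-r_0^2),\qquad w_0=(1-\Pi)(q_0-r_0^2).
\]
We have $\norm{\partial_x^{-1}\Pi q_0}_{\cR_0}\les R$. Since $|\widehat{fg}|\les\norm f_{L^2}\norm g_{L^2}$, we also have
\[
\norm{\partial_x^{-1}\Pi(fg)}_{H^{1/4}}\les N_0^{-1/4}\norm f_{L^2}\norm g_{L^2}.
\]
For large $N_0=N_0(R)$, the first equation is thus a contraction on a ball of radius $O(R)$ in $\cR_0$. The function $w_0$ has bounded frequencies, and $\norm{w_0}_{H^\epsilon}\le C(R)$. By construction, $q_0=\partial_xr_0+r_0^2+w_0$.

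\emph{Step 2: the fixed point.} Write \eqref{new} as an integral equation for $z=(u,r,w)$, with the cutoff $\rho(t)$ on the free solution and $\rho(t/T)$ on the Duhamel term. Here $F$ and $G$ are formed with $u_1=u_2=u$. Propositions \ref{nls} and \ref{pot} control the first equation; the former is not needed when $\beta=0$. Propositions \ref{cubic} and \ref{quad}, with Proposition \ref{forc1} or \ref{forc2}, control the other two. By Lemma \ref{lin} the equation has the form
\[
z=z_{\rm lin}+\mathcal N_2(z,z)+\mathcal N_3(z,z,z),\qquad\norm{z_{\rm lin}}_{\mathcal X}\le C(R),
\]
where $\mathcal N_2,\mathcal N_3$ are real multilinear maps on $\mathcal X$ of norm $O(T^\delta)$. For small $T=T(R)$, the right side is a contraction on the ball of radius $2C(R)$.

Both contractions are polynomial and uniform in the data. Hence $(u_0,v_0)\mapsto z$ is Lipschitz on $B_R$, and it is real analytic by the implicit function theorem. Put $v=-6(r_x+r^2+w)$. Since $\norm{fg}_{H^{-3/4}}\les\norm f_{L^2}\norm g_{L^2}$, Lemma \ref{lin} shows that $(u_0,v_0)\mapsto(u,v)$ is Lipschitz and analytic for the norm $\sup_{|t|\le T}\norm\cdot_E$.

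\emph{Step 3: smooth data.} The construction commutes with spatial translations. For data in $H^\infty\times H^\infty$, the translates form a $C^\infty$ curve in $B_R$. So the translates of $z$ form a $C^\infty$ curve in $\mathcal X$, and $\partial_x^kz\in\mathcal X$ for all $k$. As $\U^a\subset H^{-1/2}$, it follows that $u,r,w\in C(\R;H^\infty)$. They solve \eqref{new} classically for $|t|\le T$. By \eqref{miura},
\[
q_t+q_{xxx}-6qq_x=\gamma'(\partial_x+2r)F+\gamma'(G_x-2rF)=\gamma'(|u|^2)_x .
\]
So $(u,v)$ solves \eqref{sys}. Such smooth solutions are unique \cite{BOP,CL}, so it is the classical solution.

Smooth data are dense in $B_R$, and their solutions are continuous in time with values in $E$. By the Lipschitz bound the same is true for all data in $B_R$, and the extension is unique. This proves (a), (b) and (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $p<\infty$ so large that $\sigma\ge-1+1/(2p)$ and $c=1-2/p\ge1/3$. Then $4a<3+3c$ whenever $a<1$. By \eqref{FL} and frequency truncation, a function $g\in H^\sigma$ lies in $\V^{\sigma,c}$ as soon as $\jb\eta^\sigma\hat g\in L^p$.

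Suppose that $g$ is supported in an interval of bounded length. Then $\hat g$ is reproduced by convolution with the Fourier transform of a cutoff, and Young's inequality gives $\norm{\jb\eta^\sigma\hat g}_{L^p}\les\norm g_{H^\sigma}$. This settles the case of compact support.

For $g_k=\chi(\cdot-k)v_0$, the localization property of Sobolev norms gives
\[
\norm{v_0^\omega}_{H^\sigma}^2\les\sum_k\norm{g_k}_{H^\sigma}^2\les\norm{v_0}^2_{H^\sigma}.
\]
By the inequalities of Khintchine and Minkowski,
\[
\big(\mathbb E\norm{\jb\eta^\sigma\widehat{v_0^\omega}}_{L^p}^p\big)^{2/p}\les\sum_k\norm{\jb\eta^\sigma\hat g_k}_{L^p}^2\les\norm{v_0}_{H^\sigma}^2 .\qedhere
\]
\end{proof}

\section{Sharpness of the exponents}

We prove Proposition \ref{sharp} by the method of Bourgain \cite{B97}. A $C^k$ extension would bound the $k$-th Taylor coefficient of the solution in terms of the data, and we show that this coefficient is unbounded. Constants may depend on $t$ and $\gamma$. We write $V(t)=e^{-t\partial_x^3}$.

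\begin{proof}[Proof of (a)]
For the data $(\varepsilon f,0)$, the coefficient of $\varepsilon^2$ in $v(t)$ is $Q(f,f)$, where
\[
\widehat{Q(g,f)}(\eta)=\frac{i\gamma\eta e^{it\eta^3}}{2\pi}\int\!\!\int_0^te^{-it'\eta(\eta^2+\eta+2\xi)}dt'\;\hat g(\xi+\eta)\overline{\hat f(\xi)}\,d\xi .
\]
Given $\eta_j\in[N,2N]$, put $\xi_j=-(\eta_j^2+\eta_j)/2$. With a small constant $\varsigma>0$, define
\[
\hat f_j=N^{1/2}1_{[\xi_j,\,\xi_j+\varsigma/N]},\qquad\hat g_j(\xi)=\hat f_j(\xi-\eta_j).
\]
For $|\eta-\eta_j|\le\varsigma N^{-2}$ the phase is $O(\varsigma)$, so $|\widehat{Q(g_j,f_j)}(\eta)|\ges N$. Hence
\begin{equation}\label{pair}
\norm{\widehat{Q(g_j,f_j)}}_{L^2(N/2,\,3N)}\ges1 .
\end{equation}
Let $f$ be a finite sum of such $f_j$ and $g_j$, each multiplied by an independent phase that is uniform on the circle. By orthogonality, $\mathbb E\norm{Q(f,f)}^2\ge\sum_j\norm{Q(g_j,f_j)}^2$ in every weighted $L^2$ norm on the Fourier side.

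A single pair has $\norm f_{H^s}^2\les N^{4s}$, while $\norm{Q(f,f)}_{H^\sigma}\ges N^\sigma$ for some choice of phases. This proves the claim for $s<\sigma/4$.

For $0<a\le1$ take $\eta_j=N+jN^{1-2a}$, $0\le j\le N^{2a}$. The $\xi_j$ have size $N^2$ and spacing $\sim N^{2-2a}$, and so do the $\xi_j+\eta_j$. Therefore
\[
\norm{\hat f}_{L^2(I)}^2\les\min(1+|I|N^{2a-2},N^{2a})\les\min(\jb{|I|},N^2)^a .
\]
So $\norm f_{\U^a}\les1$, and this remains true if we add the examples for finitely many $N=8^k$. By \eqref{pair}, each $N$ contributes $\ges N^{2a+2\sigma}$ to $\mathbb E\norm{Q(f,f)}_{H^\sigma}^2$. For $a=-\sigma$ the sum is unbounded, which also settles all larger $a$. Testing the second part of the $\V^{\sigma,c}$ norm on $I=(N/2,3N)$ gives the lower bound $N^{a-3/4-3c/4}$. This is unbounded if $4a>3+3c$.
\end{proof}

In (b) and (c) we have $u=0$, so $q=-v/6$ solves $q_t+q_{xxx}=6qq_x$.

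\begin{proof}[Proof of (b)]
Fix a nonzero $\varphi\in C_c^\infty(\R)$. Let $\ell=N^{-2\theta}$, $\hat z_0(\eta)=\varphi((\eta-N)/\ell)$ and $r_0=z_0+\bar z_0$. Then $\partial_xr_0$ and $r_0^2$ are bounded in $\V^{\sigma,1}$, uniformly in $N$.

By \eqref{miura}, the solution with datum $q_0=\varepsilon\partial_xr_0+\varepsilon^2r_0^2$ is $r_x+r^2$, where $r_t+r_{xxx}=6r^2r_x$ and $r(0)=\varepsilon r_0$. Its coefficient of $\varepsilon^3$ is $\partial_xr_3$, with
\[
r_3(t)=2\int_0^tV(t-t')\partial_x(z+\bar z)^3dt',\qquad z(t')=V(t')z_0 .
\]
Put $\psi=i(z-\bar z)$. Since $\norm{z_x-iNz}_{L^4_x}\les\norm z_{L^4_x}$ by Bernstein's inequality,
\[
\int r_3(t)\psi(t)\,dx=-12\operatorname{Re}\int_0^t\!\!\int|z|^2\bar z\,iz_x\,dx\,dt'\sim N\int_0^t\norm{z(t')}_{L^4}^4dt' .
\]
We have $\norm z_{L^2}^2\sim\ell$ and $\norm{(x+3N^2t')z}_{L^2}\les(\ell^{-1}+N\ell t')\ell^{1/2}$. So half of the mass of $z(t')$ lies in an interval of length $O(\ell^{-1}+N\ell t')$, and
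\[
\norm{z(t')}_{L^4}^4\ges\frac{\ell^3}{1+N\ell^2t'} .
\]
As $\psi$ has frequencies $\sim N$ and $\norm\psi_{H^{-\theta}}\sim\ell$, we obtain
\[
\norm{\partial_xr_3(t)}_{H^\sigma}\ges\log(1+N^{1-4\theta}t).
\]
This is unbounded because $\theta<1/4$.
\end{proof}

\begin{proof}[Proof of (c)]
Let $\varphi\ne0$ be a real Schwartz function with $\hat\varphi$ supported in $1\le|\eta|\le2$, and put $r_0=N^{1/2+\varsigma}\varphi(Nx)$. If $\varsigma>0$ satisfies $\varsigma\le-1-\sigma$ and $4\varsigma\le3c-1$, then $\norm{\partial_xr_0}_{\V^{\sigma,c}}\les1$. For $q_0=\varepsilon\partial_xr_0$, the coefficient of $\varepsilon^2$ in $q(t)$ is
\[
(V(t)r_0)^2-V(t)(r_0^2).
\]
By the dispersive estimate, $\norm{V(t)r_0}_{L^\infty}\les N^{-1/2}\norm{r_0}_{L^1}\les N^{\varsigma-1}$. On the other hand, $N^{-2\varsigma}r_0^2$ converges in $H^{-1}$ to a nonzero multiple of the Dirac mass. The coefficient is therefore unbounded in $\mathcal D'$.
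\end{proof}

\begin{thebibliography}{99}

\bibitem{BCZ1} Y. Ban, J. Chen and Y. Zhang, Local well-posedness for the Schr\"odinger--KdV system in $H^{s_1}\times H^{s_2}$, arXiv:2411.10975.

\bibitem{BCZ2} Y. Ban, J. Chen and Y. Zhang, Local well-posedness for the Schr\"odinger--KdV system in $H^{s_1}\times H^{s_2}$, II, arXiv:2411.10977.

\bibitem{BOP} D. Bekiranov, T. Ogawa and G. Ponce, Weak solvability and well-posedness of a coupled Schr\"odinger--Korteweg de Vries equation for capillary-gravity wave interactions, Proc. Amer. Math. Soc. 125 (1997).

\bibitem{B93} J. Bourgain, Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations, I, II, Geom. Funct. Anal. 3 (1993).

\bibitem{B97} J. Bourgain, Periodic Korteweg de Vries equation with measures as initial data, Selecta Math. 3 (1997).

\bibitem{CCR} A. Chapouto, S. Correia and J. P. Ramos, Gauge transform for the Korteweg--de Vries equation and well-posedness below the $H^{-1}$-scale, arXiv:2601.15060.

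\bibitem{CCT} M. Christ, J. Colliander and T. Tao, Asymptotics, frequency modulation, and low regularity ill-posedness for canonical defocusing equations, Amer. J. Math. 125 (2003).

\bibitem{CL} A. J. Corcho and F. Linares, Well-posedness for the Schr\"odinger--Korteweg--de Vries system, Trans. Amer. Math. Soc. 359 (2007).

\bibitem{CLS} S. Correia, F. Linares and J. D. Silva, Sharp local well-posedness for the Schr\"odinger--Korteweg--de Vries system, arXiv:2408.10028.

\bibitem{GTV} J. Ginibre, Y. Tsutsumi and G. Velo, On the Cauchy problem for the Zakharov system, J. Funct. Anal. 151 (1997).

\bibitem{Gr} A. Gr\"unrock, Bi- and trilinear Schr\"odinger estimates in one space dimension with applications to cubic NLS and DNLS, Int. Math. Res. Not. (2005).

\bibitem{GV} A. Gr\"unrock and L. Vega, Local well-posedness for the modified KdV equation in almost critical $\widehat{H^r_s}$-spaces, Trans. Amer. Math. Soc. 361 (2009).

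\bibitem{SG} S. Guo, On the 1D cubic nonlinear Schr\"odinger equation in an almost critical space, J. Fourier Anal. Appl. 23 (2017).

\bibitem{GW} Z. Guo and Y. Wang, On the well-posedness of the Schr\"odinger--Korteweg--de Vries system, J. Differential Equations 249 (2010); arXiv:0911.3197.

\bibitem{HKV} B. Harrop-Griffiths, R. Killip and M. Vi\c{s}an, Sharp well-posedness for the cubic NLS and mKdV in $H^s(\R)$, Forum Math. Pi 12 (2024).

\bibitem{KPV96} C. Kenig, G. Ponce and L. Vega, A bilinear estimate with applications to the KdV equation, J. Amer. Math. Soc. 9 (1996).

\bibitem{KPV01} C. Kenig, G. Ponce and L. Vega, On the ill-posedness of some canonical dispersive equations, Duke Math. J. 106 (2001).

\bibitem{KV} R. Killip and M. Vi\c{s}an, KdV is well-posed in $H^{-1}$, Ann. of Math. 190 (2019).

\bibitem{MS} S. Masaki and J. Segata, Existence of a minimal non-scattering solution to the mass-subcritical generalized Korteweg--de Vries equation, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018).

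\bibitem{Mol} L. Molinet, A note on ill posedness for the KdV equation, Differential Integral Equations 24 (2011).

\bibitem{Mur} J. Murphy, Random data final-state problem for the mass-subcritical NLS in $L^2$, Proc. Amer. Math. Soc. 147 (2019).

\bibitem{OW} T. Oh and Y. Wang, On global well-posedness of the modified KdV equation in modulation spaces, arXiv:1811.04606.

\bibitem{Tao} T. Tao, Multilinear weighted convolution of $L^2$ functions, and applications to nonlinear dispersive equations, Amer. J. Math. 123 (2001).

\bibitem{Ts} M. Tsutsumi, Well-posedness of the Cauchy problem for a coupled Schr\"odinger--KdV equation, GAKUTO Internat. Ser. Math. Sci. Appl. 2 (1993).

\bibitem{WC} H. Wang and S. Cui, The Cauchy problem for the Schr\"odinger--KdV system, J. Differential Equations 250 (2011).

\bibitem{Wu} Y. Wu, The Cauchy problem of the Schr\"odinger--Korteweg--de Vries system, arXiv:0910.4653.

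\end{thebibliography}

\end{document}
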